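\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title{Powers' theorem for arbitrary von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}{Definition}[section]

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\Fr}{\mathbb{F}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\AInn}{\operatorname{AInn}}
\newcommand{\Tr}{\operatorname{Tr}}


\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
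We ask whether the isomorphism problem for all von Neumann algebras with
separable predual can be turned, as in Powers' theorem on UHF algebras, into a
conjugacy problem for the representations of one separable C*-algebra.
\begin{enumerate}
\item We construct a simple separable C*-algebra which generates every properly
infinite von Neumann algebra, by a representation that is unique up to
quasi-equivalence and asymptotically inner automorphisms. Up to unitary
equivalence and automorphisms, its representations are classified by their
commutants, and every von Neumann algebra is such a commutant.
\item We prove that no separable C*-algebra generates every $II_1$ factor
uniquely up to automorphisms.
\item We show that uniqueness for all $II_1$ factors does hold for the uniform
tracial completion of $C^*(\Fr_\infty)$.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

Two representations of a C*-algebra are \emph{algebraically equivalent} if they
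generate isomorphic von Neumann algebras. They are \emph{quasi-equivalent} if
the isomorphism can be chosen to carry one representation to the other. Powers
\cite{Powers} found that, for factor representations of a UHF algebra, the
automorphism group accounts for the whole difference between these notions.
Related results for AF algebras are due to Bratteli \cite{Bratteli}. Futamura,
Kataoka and Kishimoto \cite{FKK} treated the type III representations of a class
of simple separable nuclear C*-algebras, and Giordano and Ng \cite{GN} treated
those of all such algebras. Kishimoto, Ozawa and Sakai \cite{KOS} settled the
case of irreducible representations of arbitrary simple separable C*-algebras.
\smallskip

In all these results the von Neumann algebras are injective. Powers' aim,
however, was to tell factors apart, and it is natural to ask whether the whole
isomorphism problem can be transferred in this way to a single C*-algebra. We
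show that the answer is yes for properly infinite algebras and no for $II_1$
factors.

Throughout, Hilbert spaces are separable, von Neumann algebras are nonzero and
have separable predual, and representations are nondegenerate. For a unital
C*-algebra $\A$, the group $\AInn(\A)$ of \emph{asymptotically inner}
automorphisms consists of those of the form $\lim_{t\to\infty}\Ad u_t$, with
$(u_t)$ a norm continuous path of unitaries in $\A$.

\begin{thm}\label{thm:A}
There is a unital simple separable C*-algebra $\Pw$ with the following
properties.
\begin{enumerate}
\item Every properly infinite von Neumann algebra is generated by a
representation of $\Pw$. Every von Neumann algebra is isomorphic to the
commutant of a representation of $\Pw$.
\item Representations $\pi_1,\pi_2$ of $\Pw$ satisfy
$\pi_1(\Pw)''\cong\pi_2(\Pw)''$ if and only if $\pi_1\circ\alpha$ is
quasi-equivalent to $\pi_2$ for some $\alpha\in\AInn(\Pw)$.
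\item They satisfy $\pi_1(\Pw)'\cong\pi_2(\Pw)'$ if and only if
$\pi_1\circ\alpha$ is unitarily equivalent to $\pi_2$ for some
$\alpha\in\AInn(\Pw)$.
\end{enumerate}
\end{thm}

Thus the representations of $\Pw$, modulo unitary equivalence and automorphisms,
are in bijection with the isomorphism classes of all von Neumann algebras. We
construct $\Pw$ in Section 2. Uniqueness is proved in Section 3 and existence in
Section 4.
\medskip

In Theorem \ref{thm:A}, finite von Neumann algebras occur as commutants, but not
as generated algebras. In Section 5 we use property (T) and a category argument
to show that this cannot be remedied by another choice of C*-algebra, simple or
not.

\begin{thm}\label{thm:B}
Let $\A$ be a separable C*-algebra such that every $II_1$ factor is generated by
a representation of $\A$.

Then $\A$ has algebraically equivalent type $II_1$ factor representations
$\pi_1,\pi_2$ such that $\pi_1\circ\alpha$ is not quasi-equivalent to $\pi_2$
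for any $\alpha\in\Aut(\A)$.
\end{thm}

The obstruction comes from separability in the operator norm. In Section 6 we
show that it disappears when $\C=C^*(\Fr_\infty)$ is replaced by its uniform
tracial completion $\overline{\C}$, which is separable in the uniform $2$-norm.

\begin{thm}\label{thm:C}
Every $II_1$ factor is generated by the GNS representation of a tracial state of
$\C$. Two such states generate isomorphic $II_1$ factors if and only if their
canonical extensions to $\overline{\C}$ are conjugate by an automorphism of
$\overline{\C}$.
\end{thm}

\section{Approximately inner completely positive maps}

From now on, *-homomorphisms between unital algebras are unital, and ``ucp''
means unital completely positive. We write $g_1,g_2,\dots$ for the canonical
unitary generators of $\C=C^*(\Fr_\infty)$.

We shall replace nuclearity by two properties. The first is the \emph{lifting
property}: every completely positive contraction from $\A$ into a quotient
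C*-algebra has a completely positive contractive lift. Ucp maps then have ucp
lifts. Kirchberg showed that $\C$ and the algebras $M_k(\C)$ have this property
(\cite{Kirchberg93}, \cite{Kirchberg94}; see also \cite{BO} Section 13.1). The
second property is the following.

\begin{df}
A unital separable C*-algebra $\A$ \emph{has approximately inner ucp maps} if,
for every ucp map $\theta:\A\to\A$, there are isometries $s_n\in\A$ with
$\|s_n^*as_n-\theta(a)\|\to0$ for all $a\in\A$.
\end{df}

Apply this to $\theta=\omega(\cdot)1$, where $\omega$ is a state. We see that for
each nonzero $a\geq0$ there is $x\in\A$ with $x^*ax=1$. So if
$\A\neq\mathbb{C}$, then $\A$ is simple and purely infinite. In particular, it
contains two isometries with orthogonal ranges \cite{Cuntz}.

Unital Kirchberg algebras have both properties (see \cite{KP}). A version of the
second appears in \cite{KR} Question 4.4, which asks whether it forces
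nuclearity. We need a nonnuclear example, and we get one by iterating Pimsner's
Toeplitz construction \cite{Pimsner}. That construction was used to produce
simple purely infinite algebras in \cite{Kumjian}, and its approximation
properties were studied in \cite{SZ}.

Write $\D\preceq\B$ if $\mathrm{id}_\D$ is a point-norm limit of compositions of
completely positive contractions $\D\to M_k(\B)\to\D$. This relation is
transitive, and $\D_1,\D_2\preceq\B$ implies $\D_1\oplus\D_2\preceq\B$. On a
separable C*-algebra, point-norm limits of liftable completely positive
contractions are liftable (\cite{Arveson}; \cite{BO} Appendix C). Hence every
unital separable $\D\preceq\C$ has the lifting property.

\begin{lem}\label{lem:Toeplitz}
Let $\B$ be a unital separable C*-algebra, and let $\theta_j:\B\to\B$
$(j\geq1)$ be ucp maps.

Then $\B$ embeds unitally, as the range of a conditional expectation, in a
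separable C*-algebra $\T\preceq\B$ which contains isometries $s_j$ with
$s_j^*bs_j=\theta_j(b)$ for all $b\in\B$.
\end{lem}

\begin{proof}
Let $X=\bigoplus_j\B\otimes_{\theta_j}\B$ be the sum of the Stinespring
correspondences, and let $\xi_j$ be the vector $1\otimes1$ in the $j$th summand.
Let $\T$ be generated by $\B$ and the creation operators $t_\xi$ on the Fock
module $\bigoplus_{n\geq0}X^{\otimes n}$. Since
$t_\xi^*bt_\eta=\langle\xi,b\eta\rangle$, we may take $s_j=t_{\xi_j}$.
Compression to $X^{\otimes0}=\B$ is a conditional expectation. It remains to
show that $\T\preceq\B$.

Let $K_0=\B$, and let $K_n$ be the closed span of the $t_\xi t_\eta^*$ with
$\xi,\eta\in X^{\otimes n}$. Then $K_n\cong\K(X^{\otimes n})$. By Kasparov's
stabilization theorem this is a corner of $\B\otimes\K$, so $K_n\preceq\B$.

The algebra $K_n$ is an ideal of the C*-algebra $L_n=K_0+\dots+K_n$. An element
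of $L_{n-1}$ is determined by its action on the levels $0,\dots,n-1$ of the Fock
module, where $K_n$ vanishes. So $L_{n-1}\cap K_n=0$, and there is a
*-homomorphic retraction $q_n:L_n\to L_{n-1}$ with kernel $K_n$. Let $e,f$ belong
to an approximate unit of $K_n$ that is quasicentral in $L_n$. Consider the
completely positive contractions $L_n\to K_n\oplus L_{n-1}\to L_n$ given by
$$x\mapsto(fxf,q_n(x)),\qquad
(y,z)\mapsto e^{1/2}ye^{1/2}+(1-e)^{1/2}z(1-e)^{1/2}.$$
If $e$, and then $f$, is taken far enough out, the composition sends $x$ close
to $q_n(x)+e(x-q_n(x))$, and hence close to $x$. By induction, $L_n\preceq\B$.

The closure $\T_0$ of $\bigcup_nL_n$ is the fixed point algebra of the gauge
action of the circle on $\T$. The maps $q_n$ give retractions $\T_0\to L_n$ which
converge pointwise to the identity. Thus $\T_0\preceq\B$.

Finally, let $E:\T\to\T_0$ be the average over the gauge action, and let
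$s=s_1$. Define completely positive maps $\T\to M_N(\T_0)\to\T$ by
$$x\mapsto\big[E(s^ixs^{*j})\big]_{0\leq i,j<N},\qquad
[y_{ij}]\mapsto\frac1N\sum_{i,j}s^{*i}y_{ij}s^j.$$
The first sends $1$ to a projection and the second is unital, so both are
contractive. Their composition multiplies an element of gauge degree $d$ by
$\max(1-|d|/N,0)$. Therefore $\T\preceq\T_0\preceq\B$.
\end{proof}

\begin{prop}\label{prop:P}
There is a unital simple separable C*-algebra $\Pw$ which has the lifting
property and approximately inner ucp maps, and which contains $\C$ unitally as
the range of a conditional expectation.
\end{prop}

\begin{proof}
Put $\A_0=\C$. Obtain $\A_{n+1}$ from $\A_n$ by applying Lemma
\ref{lem:Toeplitz} to a point-norm dense sequence of ucp maps $\A_n\to\A_n$. Let
$\Pw$ be the inductive limit. Composing the conditional expectations gives
conditional expectations $E_n:\Pw\to\A_n$, and $E_n\to\mathrm{id}$ pointwise.
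Hence $\Pw\preceq\C$, and $\Pw$ has the lifting property.

Let $\theta:\Pw\to\Pw$ be ucp and let $\F\subset\A_m$ be finite. For large $n$,
the ucp map $E_n\circ\theta|_{\A_n}$ is close to $\theta$ on $\F$. It is in turn
close on $\F$ to $s^*(\cdot)s$ for some isometry $s\in\A_{n+1}$. So $\Pw$ has
approximately inner ucp maps, and it is therefore simple.
\end{proof}

\section{Uniqueness}

The argument of \cite{GN} has two steps. A Voiculescu-type theorem based on
\cite{CGNN} gives approximate unitary equivalence in norm, and the intertwining
theorem of \cite{FKK} then produces the automorphism. We follow the same plan.
The Voiculescu-type theorems in \cite{CGNN} and \cite{HMS} use approximations
through matrix algebras, which we do not have, so we prove both steps directly.

In this section, $\A\neq\mathbb{C}$ is a unital separable C*-algebra with the
lifting property and approximately inner ucp maps, and $\M$ is a properly
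infinite von Neumann algebra. We fix a faithful normal state $\omega$ on $\M$
and put $\|x\|^\sharp=\omega(x^*x+xx^*)^{1/2}$.

\begin{df}
A *-homomorphism into a von Neumann algebra is \emph{generating} if its range is
weak* dense.
\end{df}

If $\phi,\psi$ are *-homomorphisms, $s$ is an isometry and
$d=\phi(a)s-s\psi(a)$, then
\begin{equation}\label{equ:square}
d^*d=s^*\phi(a^*a)s-s^*\phi(a^*)s\,\psi(a)-\psi(a^*)\,s^*\phi(a)s+\psi(a^*a).
\end{equation}

\begin{lem}\label{lem:weak}
Let $\phi,\psi:\A\to\M$ be *-homomorphisms, with $\phi$ generating.

Then there are isometries $s_n\in\M$ such that $\phi(a)s_n-s_n\psi(a)\to0$
strongly for all $a\in\A$.
\end{lem}

\begin{proof}
Let $\D$ be the C*-algebra of bounded sequences $(a_n)$ in $\A$ for which
$\phi(a_n)$ converges in the strong* topology. By Kaplansky's density theorem,
the limit map $\D\to\M$ is a surjective *-homomorphism. Lifting $\psi$ to $\D$
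gives ucp maps $\theta_n:\A\to\A$ with $\phi(\theta_n(a))\to\psi(a)$ strongly.
Since $\A$ is separable, there are isometries $v_n\in\A$ with
$\|v_n^*av_n-\theta_n(a)\|\to0$ for all $a$. Put $s_n=\phi(v_n)$ and use
(\ref{equ:square}).
\end{proof}

\begin{lem}\label{lem:row}
Let $\F\subset\A$ be finite and let $\epsilon>0$.

Then there are isometries $r_1,r_2,\ldots\in\A$ with pairwise orthogonal ranges
such that the row $([a,r_1],\dots,[a,r_k])$ has norm at most $\epsilon$ for all
$a\in\F$ and all $k$.
\end{lem}

\begin{proof}
Take isometries $t_1,t_2\in\A$ with orthogonal ranges and a state $\chi$ on
$\A$. Approximate the ucp map
$$a\mapsto t_1at_1^*+t_2at_2^*+\chi(a)(1-t_1t_1^*-t_2t_2^*)$$
by $s^*(\cdot)s$. Then $(st_i)^*(\cdot)(st_i)$ approximates the identity map, so
$st_1$ and $st_2$ almost commute with $\F$, by (\ref{equ:square}). Thus for each
$k$ there are isometries $x_k,y_k$ with orthogonal ranges such that
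$\|[a,x_k]\|+\|[a,y_k]\|\leq2^{-k}\epsilon$ for $a\in\F$.

Put $r_k=y_1\cdots y_{k-1}x_k$. The row $(r_1,\dots,r_k,y_1\cdots y_k)$ is the
product of the contractive matrices $1_{j-1}\oplus(x_j,y_j)$ for
$j=1,\dots,k$. The Leibniz rule gives the estimate.
\end{proof}

Next we pass from strong to norm estimates. We use Arveson's method of
quasicentral approximate units \cite{Arveson}. The place of the compact
operators is taken by an algebra on which the convergence in Lemma
\ref{lem:weak} is uniform, as in the noncommutative Egorov theorem \cite{Saito}.

\begin{lem}\label{lem:norm}
Let $\phi,\psi:\A\to\M$ be *-homomorphisms, with $\phi$ generating. Let
$\F\subset\A$ be finite and let $\epsilon>0$.

Then there is an isometry $V\in\M$ with $\|\phi(a)V-V\psi(a)\|\leq3\epsilon$ for
all $a\in\F$.
\end{lem}

\begin{proof}
Take $s_n$ from Lemma \ref{lem:weak}, and put $d_n(a)=\phi(a)s_n-s_n\psi(a)$.
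Let $(a_j)$ be dense in the unit ball of $\A$, and put
$h_n=\sum_j2^{-j}d_n(a_j)^*d_n(a_j)$. Then $\omega(h_n)\to0$. Passing to a
subsequence, we may assume that $\sum_n2^n\omega(h_n)\leq1$. Let
$$J=\{x\in\M:\ \|d_n(a)x\|+\|d_n(a)x^*\|\to0\text{ for all }a\in\A\}.$$
This is a C*-algebra. Since $d_n(a)\psi(b)=d_n(ab)-\phi(a)d_n(b)$, it is
invariant under left and right multiplication by $\psi(\A)$.

For $t>0$, let $e_t$ be the strong limit, as $N\to\infty$, of the decreasing
sequence $(1+t\sum_{n\leq N}2^nh_n)^{-1}$. From $e_t\leq(1+t2^nh_n)^{-1}$ we get
$$\|d_n(a_j)e_t^{1/2}\|^2\leq2^j\|h_n^{1/2}e_th_n^{1/2}\|\leq2^{j-n}/t,$$
so $e_t\in J$. Also $\omega(1-e_t)\leq t$, so $e_t\to1$ strongly as $t\to0$.

Let $J_0\subset J$ be the C*-algebra generated by the sets
$\psi(\A)e_{1/k}\psi(\A)$, $k\geq1$. It is a separable ideal in $\psi(\A)+J_0$,
and its approximate units converge strongly to $1$. Take the square roots of the
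increments of a suitable quasicentral approximate unit, as in \cite{Arveson}.
This gives positive elements $f_k\in J_0$ with
$$\sum_{k\geq1}f_k^2=1\ \text{ strongly},\qquad
\|[\psi(a),f_k]\|\leq2^{-k}\epsilon\quad(a\in\F).$$
Since $f_k\in J$, we may choose $n_k$ with $\|d_{n_k}(a)f_k\|\leq2^{-k}\epsilon$
for $a\in\F$. With $r_k$ as in Lemma \ref{lem:row}, put
$V=\sum_k\phi(r_k)s_{n_k}f_k$. This is the product of an isometric row and an
isometric column, so it is an isometry. Moreover,
\begin{align*}
\phi(a)V-V\psi(a)={}&\sum_k\phi([a,r_k])s_{n_k}f_k\\
&+\sum_k\phi(r_k)\big(d_{n_k}(a)f_k+s_{n_k}[\psi(a),f_k]\big).
\end{align*}
For $a\in\F$, the first sum is a row of norm at most $\epsilon$ times an
isometric column. The second sum has norm at most $2\epsilon$.
\end{proof}

\begin{lem}\label{lem:absorb}
Let $\phi,\psi,\F,\epsilon$ be as in Lemma \ref{lem:norm}.

Then there are isometries $x_m,y_m\in\M$ with $x_mx_m^*+y_my_m^*=1$, such that
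$x_m\to1$ in the strong* topology and
$$\|[\phi(a),x_m]\|<\epsilon,\qquad\|\phi(a)y_m-y_m\psi(a)\|<\epsilon
\qquad(a\in\F,\ m\geq1).$$
\end{lem}

\begin{proof}
Choose isometries $t_k\in\M$ with $\sum_kt_kt_k^*=1$, and put
$\psi^\infty=\sum_kt_k\psi(\cdot)t_k^*$. By Lemma \ref{lem:norm} there is an
isometry $V$ with $\|\phi(a)V-V\psi^\infty(a)\|<\epsilon/4$ for
$a\in\F\cup\F^*$. The operator $T_m=\sum_{k\geq m}(t_{k+1}-t_k)t_k^*$ has norm at
most $2$, commutes with $\psi^\infty(\A)$, and tends to $0$ in the strong*
topology. Furthermore, $1+T_m$ is an isometry with range projection
$1-t_mt_m^*$. Take $x_m=1+VT_mV^*$ and $y_m=Vt_m$.
\end{proof}

\begin{prop}\label{prop:aue}
Any two generating *-homomorphisms $\phi,\psi:\A\to\M$ are approximately
unitarily equivalent in norm.
\end{prop}

\begin{proof}
Let $\F$ be finite and self-adjoint, and let $\epsilon>0$. Let $(x,y)$ and
$(x',y')$ be pairs given by Lemma \ref{lem:absorb} for $(\phi,\psi)$ and for
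$(\psi,\phi)$, respectively. Then $v=xy'^*+yx'^*$ is unitary, and
$\|\phi(a)v-v\psi(a)\|<4\epsilon$ for $a\in\F$.
\end{proof}

The following lemma takes the place of the approximate diagonals used in
\cite{KOS}.

\begin{lem}\label{lem:path}
Let $\phi:\A\to\M$ be generating, and let $\F\subset\A$ be finite and
self-adjoint. Let $v\in\M$ be a unitary with $\|[v,\phi(a)]\|<\epsilon$ for all
$a\in\F$.

Then every strong* neighbourhood of $v$ contains $\phi(u(1))$ for some norm
continuous path $u:[0,1]\to U(\A)$ with $u(0)=1$ and
$\|[u(t),a]\|\leq20\epsilon$ for all $a\in\F$ and all $t$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:absorb} with $\psi=\phi$. The self-adjoint unitaries
$$w_1=x_mvy_m^*+y_mv^*x_m^*,\qquad w_2=x_my_m^*+y_mx_m^*$$
commute with $\phi(\F)$ to within $6\epsilon$, and
$$e^{i\pi w_1/2}e^{-i\pi w_2/2}=w_1w_2=x_mvx_m^*+y_mv^*y_m^*.$$
The right side tends to $v$ in the strong* topology. Fix $m$ so that it lies in
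the interior of the given neighbourhood.

Consider the equivalent norm
$$N(h)=\max\Big(\|h\|,\ \max_{a\in\F}\|[h,a]\|/(6\epsilon)\Big)$$
on $\A$. It is induced by an embedding of $\A$ in a finite $\ell^\infty$-sum of
copies of $\A$. Taking the bitranspose, we see that the bidual norm on $\A^{**}$
is given by the same formula. The normal extension of $\phi$ identifies a
central summand of $\A^{**}$ with $\M$, and the element of this summand
corresponding to $w_j$ has $N$-norm at most $1$. By Goldstine's theorem, and by
taking real parts, $w_j$ lies in the weak* closure of
$$\{\phi(h):h=h^*\in\A,\ N(h)\leq1\}.$$
This set is convex, so $w_j$ also lies in its strong closure. Choose such
elements $h_j$ with $\phi(h_j)$ sufficiently close to $w_j$, and put
$u(t)=e^{i\pi th_1/2}e^{-i\pi th_2/2}$. Then $\phi(u(1))$ lies in the given
neighbourhood, and $\|[u(t),a]\|\leq6\pi\epsilon$ for $a\in\F$.
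\end{proof}

We conclude with the back-and-forth scheme of \cite{FKK} and \cite{KOS}.

\begin{thm}\label{thm:unique}
Let $\phi,\psi:\A\to\M$ be generating *-homomorphisms.

Then there are $\alpha\in\AInn(\A)$ and a unitary $W\in\M$ such that
$\phi\circ\alpha=\Ad W\circ\psi$.
\end{thm}

\begin{proof}
Let $(a_j)_{j\geq1}$ be dense in $\A$. Put $\phi_n=\phi$ for even $n$ and
$\phi_n=\psi$ for odd $n$. We construct unitaries $z_n\in\A$ and $W_n\in\M$, and
increasing finite self-adjoint sets $\F_n$ containing $a_j$ and $z_n^*a_jz_n$
for $j\leq n$. With $\theta_n=\Ad W_n\circ\phi_n\circ\Ad z_n$, they will satisfy:
\begin{enumerate}
\item[i.] $\|\theta_n(a)-\theta_{n+1}(a)\|<2^{-n}$ for $a\in\F_n$;
\item[ii.] $z_{n+2}=z_nu_n(1)$, where $u_n$ is a path of unitaries starting at
$1$ with $\|[u_n(t),a]\|\leq40\cdot2^{-n}$ for $a\in\F_n$;
\item[iii.] $\|W_{n+2}-W_n\|^\sharp<2^{-n}$.
\end{enumerate}

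Start with $z_0=z_1=1$, $W_0=W_1=1$ and $\F_0=\emptyset$. Suppose that
$\theta_n$, $\theta_{n+1}$ and $\F_n$ satisfy (i), and choose $\F_{n+1}$ as
required. Both maps are generating, so Proposition \ref{prop:aue} gives a
unitary $v\in\M$ with
$$\|v\theta_n(a)v^*-\theta_{n+1}(a)\|<2^{-n-1}\qquad(a\in\F_{n+1}).$$
By (i), $\|[v,\theta_n(a)]\|<2^{1-n}$ for $a\in\F_n$. Lemma \ref{lem:path} gives
a path $u_n$ as in (ii), with $\theta_n(u_n(1))$ so close to $v$ that
$W_{n+2}=v\,\theta_n(u_n(1))^*\,W_n$ satisfies (iii). Then
$\theta_{n+2}=\Ad v\circ\theta_n$, so (i) holds for $n+1$.

Concatenate the paths $z_nu_n(\cdot)$ over even $n$ to get a path $z(t)$,
$t\geq0$. By (ii) and the choice of $\F_n$, both $\Ad z(t)$ and $\Ad z(t)^*$
converge pointwise in norm. Their limits are mutually inverse asymptotically
inner automorphisms $\alpha_0^{\pm1}$. The odd indices give $\alpha_1^{\pm1}$ in
the same way. By (iii), $W_{2n}$ and $W_{2n+1}$ converge in the strong* topology
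to unitaries $W'$ and $W''$. Now (i) yields
$$\Ad W'\circ\phi\circ\alpha_0=\Ad W''\circ\psi\circ\alpha_1.$$
Take $\alpha=\alpha_0\alpha_1^{-1}$ and $W=W'^*W''$.
\end{proof}

\section{Classification of representations}

We now show that $\Pw$ generates every properly infinite von Neumann algebra.
An earlier existence theorem of this kind, without uniqueness, is due to Brown
\cite{Brown}: one simple separable C*-algebra generates every McDuff factor.
We begin with two standard lemmas.

\begin{lem}\label{lem:spatial}
Two faithful normal representations of a von Neumann algebra are unitarily
equivalent if both have properly infinite commutant.
\end{lem}

\begin{proof}
In the commutant of the direct sum, the two coordinate projections are properly
infinite and countably decomposable, and have central carrier $1$. They are
therefore equivalent (\cite{KadisonRingrose} Corollary 6.3.5).
\end{proof}

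\begin{lem}\label{lem:dilate}
Let $\A$ be a unital separable C*-algebra and let $\M$ be a properly infinite
von Neumann algebra.

Then every ucp map $\theta:\A\to\M$ is a point-weak* limit of *-homomorphisms
$\A\to\M$.
\end{lem}

\begin{proof}
Let $\M$ act on $\h$, and let $\theta=S^*\sigma(\cdot)S$ be the minimal
Stinespring dilation, on a space $\h_1$. The formula
$\kappa(x)\sigma(a)S\xi=\sigma(a)Sx\xi$ defines a faithful normal representation
$\kappa$ of $\M'$ which commutes with $\sigma(\A)$ (see \cite{BO} Proposition
1.5.6). After replacing $\h_1$ by $\h_1\otimes\ell^2$, Lemma \ref{lem:spatial}
lets us identify $\kappa$ with the identity representation of $\M'$ on $\h$.
Then $\sigma(\A)\subset\M$, and $S$ is an isometry in $\M$.

Choose projections $p_n\nearrow1$ in $\M$ with $1-p_n\sim1$. Then
$1-Sp_nS^*\geq S(1-p_n)S^*$ is also equivalent to $1$, so $Sp_n$ extends to a
unitary $w_n\in\M$. We have $w_n\to S$ strongly, and hence
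$w_n^*\sigma(a)w_n\to\theta(a)$ weak*.
\end{proof}

\begin{prop}\label{prop:exist}
For every properly infinite von Neumann algebra $\M$ there is a generating
*-homomorphism $\Pw\to\M$.
\end{prop}

\begin{proof}
The set of *-homomorphisms $\Pw\to\M$ is nonempty by Lemma \ref{lem:dilate}. It
is completely metrizable in the point-strong* topology. This topology coincides
with the point-weak* topology, since $\Pw$ is spanned by its unitaries. By
Baire's theorem and the separability of $U(\M)$, it suffices to prove that for
$w\in U(\M)$ and $\epsilon>0$ the open set
$$O=\{\phi:\ \|\phi(u)-w\|^\sharp<\epsilon\text{ for some }u\in U(\Pw)\}$$
is dense.

Fix a *-homomorphism $\phi$, a finite set $\F\subset\Pw$ and $\delta>0$. Let
$q:\C\to\Pw$ be a surjective *-homomorphism. By the lifting property it has a
ucp section. Compose this section with the endomorphism of $\C$ which fixes
$g_1,\dots,g_k$ and sends the other generators to $1$. For large $k$, we obtain
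a ucp map $\sigma:\Pw\to C^*(g_1,\dots,g_k)$ with $\|q\sigma(a)-a\|<\delta$ for
$a\in\F$.

Regard $\C$ as a subalgebra of $\Pw$, with conditional expectation $E$. There is
an isometry $s\in\Pw$ with $\|s^*as-\sigma(a)\|<\delta$ for $a\in\F$. Let
$\chi:\C\to\M$ be the *-homomorphism which agrees with $\phi\circ q$ on
$g_1,\dots,g_k$ and sends the other generators to $w$. The ucp map
$\theta(a)=\chi(E(s^*as))$ is within $2\delta$ of $\phi$ on $\F$. It sends the
unitary $u=sg_{k+1}s^*+1-ss^*$ to $w$.

By Lemma \ref{lem:dilate}, there are *-homomorphisms $\phi_n\to\theta$ in the
point-weak* topology. The unitaries $\phi_n(u)$ tend weak* to the unitary $w$,
and hence also in the strong* topology. So $\phi_n\in O$ for large $n$. Since
$\F$ and $\delta$ were arbitrary, $\phi$ lies in the closure of $O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\Pw$ be as in Proposition \ref{prop:P}. The first assertion of (1) is
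Proposition \ref{prop:exist}. For the second, given a von Neumann algebra $\N$
on $\h$, apply the first to
$(\N\otimes1)'=\N'\,\overline{\otimes}\,\mathbb{B}(\ell^2)$.

The ``if'' directions of (2) and (3) are clear. Note that $\pi(\Pw)''$ is always
properly infinite, because $\Pw$ contains two isometries with orthogonal ranges.

Let $\Phi:\pi_1(\Pw)''\to\pi_2(\Pw)''$ be an isomorphism. Theorem
\ref{thm:unique} gives $\alpha$ and $W$ with
$(\Ad W^*\circ\Phi)\circ\pi_1\circ\alpha=\pi_2$. This proves (2).

An isomorphism $\pi_1(\Pw)'\to\pi_2(\Pw)'$ is implemented by a unitary $U$, by
Lemma \ref{lem:spatial}. Then $\Ad U\circ\pi_1$ and $\pi_2$ generate the same
von Neumann algebra. Theorem \ref{thm:unique} gives
$\Ad(W^*U)\circ\pi_1\circ\alpha=\pi_2$, which proves (3).
\end{proof}

Theorem \ref{thm:unique} also shows that $\Pw$ carries all the outer symmetries
of each $\M$. The second assertion below is the case $\psi=\beta\circ\phi$.

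\begin{cor}
Every properly infinite von Neumann algebra $\M$ contains a weak* dense copy of
$\Pw$, which is unique up to conjugation by a unitary of $\M$. Every
$\beta\in\Aut(\M)$ has an inner perturbation which restricts to an
asymptotically inner automorphism of this copy.
\end{cor}

\section{An obstruction in type $II_1$}

In this section we prove Theorem \ref{thm:B}. Property (T) is used to keep
representations uniformly apart, as in Ozawa's proof that there is no separable
universal $II_1$ factor \cite{Ozawa04}. The category argument is modelled on
Hjorth's theory of turbulence \cite{Hjorth}.

Fix a countable group $\Lambda$ with property (T) and a central element $c$ of
infinite order. An example is the inverse image of $Sp_4(\mathbb{Z})$ in the
universal cover of $Sp_4(\mathbb{R})$ (\cite{BHV} Section 1.7). Fix a finite set
$S\subset\Lambda$ and $\kappa>0$ such that
$\max_{s\in S}\|s\xi-\xi\|\geq\kappa\|\xi\|$ in every unitary representation of
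$\Lambda$ without nonzero invariant vectors. A \emph{tracial algebra} will mean a
von Neumann algebra with a specified faithful normal tracial state.

The first lemma says that one family of unitaries cannot approximate too many
disjoint representations of $\Lambda$ on corners of a given size.

\begin{lem}\label{lem:packing}
Let $\N$ be a tracial algebra, and let $p_1,\dots,p_n\in\N$ be projections of
trace $\delta$, where $n\delta\geq4$. Let $b_l:\Lambda\to U(p_l\N p_l)$ be
homomorphisms such that the spectral measures of the unitaries $b_l(c)$ are
mutually singular. Suppose that unitaries $v_s\in\N$ satisfy
$$\|v_sp_l-b_l(s)\|_2\leq\beta\sqrt\delta\qquad(s\in S,\ 1\leq l\leq n).$$

Then $\beta\geq\kappa^2/8$.
\end{lem}

\begin{proof}
We use the unnormalized trace $\Tr$ on $M_n(\N)$. Averaging over all choices of
signs shows that there are $\epsilon_l=\pm1$ with
$\|\sum_l\epsilon_lp_l\|_2^2\leq n\delta$. Let $T$ be the row $(p_1,\dots,p_n)$,
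and put
$$J=\mathrm{diag}(\epsilon_l),\qquad y=(T^*T)^{1/2},\qquad y_1=(y-JyJ)/2.$$
Then $\|y\|_2^2=n\delta$. Using the polar decomposition of $T$, we get
$$|\Tr(JyJy)|\leq\|yJy\|_1=\|TJT^*\|_1\leq\sqrt{n\delta}\leq n\delta/2.$$
Hence $\|y_1\|_2^2=\frac12\big(\|y\|_2^2-\Tr(JyJy)\big)\geq n\delta/4$.

Put $D_s=\mathrm{diag}(b_l(s))$, so that
$\|v_sT-TD_s\|_2\leq\beta\sqrt{n\delta}$. By the Powers--St{\o}rmer inequality,
$$\|y-D_s^*yD_s\|_2^2\leq\|(v_sT)^*(v_sT)-(TD_s)^*(TD_s)\|_1\leq2\beta n\delta.$$
Since $D_s$ commutes with $J$, the same bound holds with $y_1$ in place of $y$.

Now $y_1$ belongs to $\bigoplus_{k\neq l}p_kL^2(\N)p_l$, on which $\Lambda$ acts
by conjugation. An entry $\eta$ of an invariant vector satisfies
$f(b_k(c))\eta=\eta f(b_l(c))$ for all bounded Borel functions $f$, so $\eta=0$
by singularity. Property (T) now gives $\kappa^2n\delta/4\leq2\beta n\delta$.
\end{proof}

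We next define a family of factors. Let $Q$ be the discrete group of all roots
of unity, and let $|\cdot|$ denote Lebesgue measure on $[0,1]$. Put
$$X=L^0([0,1],\mathbb{T}),\qquad G=L^0([0,1],Q).$$
These are Polish groups for the metrics $\|x-x'\|_1$ and $|\{g\neq g'\}|$, and
$G$ acts continuously on $X$ by multiplication.

For $t\in\mathbb{T}$, let $\mathrm{tr}_t$ be the trace on $\Lambda$ which equals
$t^k$ at $c^k$ and vanishes off $\langle c\rangle$. For $x\in X$, let $\N_x$ be
the von Neumann algebra generated by $\B=C[0,1]\otimes C^*(\bigoplus_Q\Lambda)$
in the GNS representation of the trace
$$f\otimes(\lambda_q)_{q\in Q}\mapsto
\int_0^1f(r)\prod_{q\in Q}\mathrm{tr}_{qx(r)}(\lambda_q)\,dr.$$
Its centre contains $L^\infty[0,1]$. Let $\M_x=\N_x*L(\mathbb{Z})$. This is a
$II_1$ factor, being a free product of two diffuse tracial algebras. We shall use
three properties of this family.
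\begin{enumerate}
\item[i.] $\M_x$ is generated by the GNS representation of a tracial state on
the full free product $\D=\B*C(\mathbb{T})$, and this state depends continuously
on $x$.
\item[ii.] $\M_{gx}\cong\M_x$ for all $g\in G$. Indeed, translating the index
set $Q$ over each of the sets $\{g=q\}$ gives a trace preserving isomorphism
$\N_{gx}\cong\N_x$.
\item[iii.] The copy of $\Lambda$ indexed by $1\in Q$ gives a homomorphism
$b^x:\Lambda\to U(\N_x)$ with $b^x(c)=x\in L^\infty[0,1]$.
\end{enumerate}

By a \emph{tuple} we mean a family $v=(v_s)_{s\in S}$ of unitaries in a tracial
algebra. Its \emph{law} is the induced tracial state on $C^*(\Fr_S)$. We regard
$b^x$ as a tuple by restricting it to $S$. Following \cite{BV}, put
$$d_2(v,w)=\inf\Big(\sum_s\|v_s-w_s\|_2^2\Big)^{1/2},\qquad
d_\infty(v,w)=\inf\max_s\|v_s-w_s\|,$$
where the infima are over all realizations of the two laws in a common tracial
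algebra. Two tracial algebras containing tuples with the same law can be
\emph{glued} along these tuples, by taking the amalgamated free product. In
particular, $d_2$ and $d_\infty$ satisfy the triangle inequality. They are lower
semicontinuous functions of the laws, by compactness of the trace space of
$C^*(\Fr_S*\Fr_S)$.

\begin{lem}\label{lem:category}
Let $\A$ be a unital separable C*-algebra. Suppose that for each $x\in X$ the
tracial states of $\A$ which generate a copy of $\M_x$ form exactly one
$\Aut(\A)$-orbit. Let $\epsilon>0$.

Then there are an integer $m\geq1$, a set $Y\subset X$ which is comeagre in some
nonempty open set, and tuples $u(x)$ for $x\in Y$, such that
\begin{enumerate}
\item $d_2(u(x),b^x)<\epsilon$ for all $x\in Y$;
\item $d_\infty(u(x),u(gx))<4\epsilon$ whenever $g\in G$,
$|\{g\neq1\}|\leq1/m$ and $x,gx\in Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the pairs $(x,\tau)$, where $\tau$ is a tracial state on $\A*\D$ which
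restricts on $\D$ to the state in (i), and for which both $\A$ and $\D$ are
$\|\cdot\|_{2,\tau}$-dense in $\A*\D$. These pairs form a $G_\delta$ set, which
projects onto $X$ by hypothesis. We apply the Jankov--von Neumann theorem
(\cite{Kechris} Theorem 18.1) and restrict to $\A$. This gives tracial states
$\tau_x$ on $\A$ with $\pi_{\tau_x}(\A)''\cong\M_x$, such that $x\mapsto\tau_x$
is measurable for the $\sigma$-algebra generated by the analytic sets. Thus this
map, and its composition with any continuous map from a Polish space, is Baire
measurable.

Let $\Omega$ be a countable norm dense subset of $U(\A)^S$. For $u\in\Omega$,
write $u(x)=\pi_{\tau_x}(u)$. By Kaplansky's density theorem, the sets
$$X_u=\{x:d_2(u(x),b^x)<\epsilon\}\qquad(u\in\Omega)$$
cover $X$. Fix $u$ for which $X_u$ is nonmeagre. Put
$V_m=\{h\in G:|\{h\neq1\}|<2/m\}$ and
$$Y_m=\{x:\ d_\infty(u(hx),u(x))<2\epsilon\text{ for comeagrely many }h\in V_m\}.$$
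Each $Y_m$ has the Baire property, by the Kuratowski--Ulam theorem
(\cite{Kechris} Theorem 8.41). We claim that $Z=\bigcup_mY_m$ is comeagre.

Fix $x\in X$. For $g\in G$, property (ii) and the hypothesis give
$\tau_{gx}=\tau_x\circ\alpha$ for some $\alpha\in\Aut(\A)$. Approximating
$\alpha(u)$ in norm by an element of $\Omega$, we see that the sets
$$G_{u'}=\{g:d_\infty(u(gx),u'(x))<\epsilon\}\qquad(u'\in\Omega)$$
cover $G$. They have the Baire property. So comeagrely many $g$ belong to some
$G_{u'}$ which is comeagre in a neighbourhood $V_mg$ of $g$. For such $g$ we have
$gx\in Y_m$, by the triangle inequality. Thus, for every $x$, comeagrely many $g$
satisfy $gx\in Z$. By the Kuratowski--Ulam theorem, $g^{-1}Z$ is comeagre for
some $g$. This proves the claim.

Choose $m$ such that $Y=X_u\cap Y_m$ is nonmeagre. Then $Y$ is comeagre in a
nonempty open set, and (1) holds. Let $x,g$ be as in (2). For comeagrely many $h$
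with $|\{h\neq1\}|<1/m$, both $u(x)$ and $u(gx)$ are at $d_\infty$-distance less
than $2\epsilon$ from $u(hgx)$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose that the conclusion fails. Adjoining a unit if necessary, we may assume
that $\A$ is unital. Quasi-equivalence classes of $II_1$ factor representations
are determined by their tracial states, so Lemma \ref{lem:category} applies. Take
$\epsilon=\kappa^2/50$, and let $m$, $Y$ and $u(\cdot)$ be as in that lemma. Say
that $Y$ is comeagre in the nonempty open set $O$.

Let $\mu_x$ be the distribution of $x\in X$. For comeagrely many $x$, the
measures $\mu_{qx}$ $(q\in Q)$ are mutually singular. Indeed,
$\|\mu_{qx}-\mu_{q'x}\|$ is lower semicontinuous in $x$, so this condition
defines a $G_\delta$ set. That set is dense, since it contains every simple
function whose values lie in distinct cosets of $Q$.

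Put $L=4m^2$, and divide $[0,1]$ into intervals $I_1,\dots,I_m$ of length $1/m$.
Choose distinct $q_1,\dots,q_L\in Q$ close to $1$. For
$\sigma\in\{1,\dots,L\}^m$, let $g_\sigma\in G$ be equal to $q_{\sigma(i)}$ on
$I_i$. If the $q_l$ are close enough to $1$, the open set
$\bigcap_\sigma g_\sigma^{-1}O$ is nonempty. By Baire's theorem there is $x$ such
that the $\mu_{qx}$ are mutually singular and $g_\sigma x\in Y$ for all $\sigma$.

For each $\sigma$, use Lemma \ref{lem:category} (1) and gluing to find a tracial
algebra containing $\M_{g_\sigma x}$ and a tuple $u^\sigma$ with the law of
$u(g_\sigma x)$, such that
$\sum_s\|u^\sigma_s-b^{g_\sigma x}(s)\|_2^2<\epsilon^2$. The projections
$1_{I_i}\in\M_{g_\sigma x}$ sum to $1$. So there is an index $i=i(\sigma)$ with
\begin{equation}\label{equ:corner}
\|(u^\sigma_s-b^{g_\sigma x}(s))1_{I_i}\|_2<\epsilon/\sqrt m\qquad(s\in S).
\end{equation}
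Some index $i$ occurs for at least $L^m/m$ points $\sigma$. The cube
$\{1,\dots,L\}^m$ is the union of $L^{m-1}$ lines in direction $i$. Hence one of
these lines contains $n=L/m=4m$ points $\sigma_1,\dots,\sigma_n$ with
$i(\sigma_l)=i$.

The functions $g_{\sigma_l}x$ agree off $I_i$. By Lemma \ref{lem:category} (2),
$d_\infty(u^{\sigma_1},u^{\sigma_l})<4\epsilon$ for all $l$. After finitely many
gluings, we have one tracial algebra $\N$ which contains the $n$ tracial algebras
just chosen, together with a tuple $v$ such that
$\|v_s-u^{\sigma_l}_s\|<4\epsilon$ for all $s$ and $l$. Let $p_l$ be the $l$th
copy of $1_{I_i}$, and put $b_l=b^{g_{\sigma_l}x}(\cdot)p_l$. The estimate on $v$
is in the operator norm, so (\ref{equ:corner}) gives
$$\|v_sp_l-b_l(s)\|_2\leq5\epsilon/\sqrt m.$$
By (iii), the spectral measure of $b_l(c)$ is absolutely continuous with respect
to $\mu_{qx}$, where $q=q_{\sigma_l(i)}$. These measures are mutually singular.
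Lemma \ref{lem:packing}, with $\delta=1/m$, now gives
$\kappa^2/10=5\epsilon\geq\kappa^2/8$. This is a contradiction.
\end{proof}

\section{The uniform tracial completion}

For $a\in\C$, put $\|a\|_{2,u}=\sup_\tau\tau(a^*a)^{1/2}$, where $\tau$ ranges
over the tracial states. The \emph{uniform tracial completion} $\overline{\C}$,
introduced by Ozawa \cite{Ozawa13}, is the C*-algebra of norm bounded
$\|\cdot\|_{2,u}$-Cauchy sequences in $\C$, modulo the null sequences. Its unit
ball is $\|\cdot\|_{2,u}$-complete. Tracial states of $\C$, and *-homomorphisms
$\phi$ from $\C$ to a $II_1$ factor, extend by continuity to $\overline{\C}$. We
denote the extension by $\overline{\phi}$. Automorphisms of $\C$ are
$\|\cdot\|_{2,u}$-isometric, so they extend as well.

The trace space of $\C$ is the Poulsen simplex \cite{OSV}, whose affine
homeomorphisms act transitively on its extreme points. Theorem \ref{thm:C} says
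that the algebra $\overline{\C}$ distinguishes extreme traces of type $II_1$
exactly as far as their factors do. It can be viewed as a noncommutative form of
Keller's theorem that the Hilbert cube is homogeneous \cite{Keller}.

Below, $\M$ is a $II_1$ factor and $\phi,\psi:\C\to\M$ are generating
*-homomorphisms.

\begin{lem}\label{lem:shear}
Let $N\geq0$, $w_1,\dots,w_r\in U(\M)$ and $\delta>0$.

Then there is $\alpha\in\Aut(\C)$ which fixes $g_1,\dots,g_N$ and satisfies
$\|\phi\alpha(g_{N+j})-w_j\|_2<\delta$ for $1\leq j\leq r$.
\end{lem}

\begin{proof}
By induction, we may assume that $r=1$. By Kaplansky's density theorem there are
$k>N$ and a unitary $u\in C^*(g_1,\dots,g_{k-1})$ with
$\|\phi(u)-w_1\|_2<\delta/2$. Choose an arc of small spectral measure for
$\phi(g_k)$, and a homeomorphism $f$ of $\mathbb{T}$ which maps its complement
close to $1$. We can thus arrange that $\|f(\phi(g_k))-1\|_2<\delta/2$.

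The substitution $g_k\mapsto f(g_k)u$, with the other generators fixed, is an
automorphism. Its inverse is $g_k\mapsto f^{-1}(g_ku^*)$. Precompose it with the
transposition of $g_{N+1}$ and $g_k$.
\end{proof}

\begin{lem}\label{lem:lift}
Let $y=y^*\in\M$ with $\|y\|_2<\epsilon$, and let $\delta>0$.

Then there is $h=h^*\in\C$ with $\|h\|_{2,u}<\epsilon$ and
$\|\phi(h)-y\|_2<\delta$.
\end{lem}

\begin{proof}
Identify $\M$ with a central summand $z\C^{**}$ by means of $\phi$. Choose a
bounded net of self-adjoint $h_\lambda\in\C$ converging strongly in $\C^{**}$ to
$y$, with $\|\phi(h_\lambda)-y\|_2<\delta$ for all $\lambda$. Since $\M$ has a
unique trace, every tracial state $\tau$ of $\C$ satisfies
$$\tau(h_\lambda^2)\to\tau(z)\|y\|_2^2<\epsilon^2.$$
It follows that some convex combination of the functions
$\tau\mapsto\tau(h_\lambda^2)$ is less than $\epsilon^2$ on the whole compact
trace space. Otherwise the Hahn--Banach theorem would give a probability measure
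on that space whose barycentre violates the displayed limit. Let $h$ be the same
convex combination of the $h_\lambda$, and use the convexity of
$h\mapsto\tau(h^2)$.
\end{proof}

\begin{lem}\label{lem:correct}
Suppose that $\|\phi(g_j)-\psi(g_j)\|_2<\epsilon$ for $j\leq N$. Let $N'\geq N$
and $\delta>0$.

Then there is $\gamma\in\Aut(\C)$ such that
$\|\gamma(g_j)-g_j\|_{2,u}<2\epsilon$ for $j\leq N$, and
$\|\phi\gamma(g_j)-\psi(g_j)\|_2<\delta$ for $j\leq N'$.
\end{lem}

\begin{proof}
For $j\leq N$, write $\psi(g_j)=\phi(g_j)e^{iy_j}$, with $y_j$ self-adjoint and
$\|y_j\|\leq\pi$. Then $\|y_j\|_2<\pi\epsilon/2<2\epsilon$. By Lemma
\ref{lem:lift} and norm approximation, there are $k\geq N$ and self-adjoint
*-polynomials $h_j$ in $g_1,\dots,g_k$ with $\|h_j\|_{2,u}<2\epsilon$ and
$\|\phi(h_j)-y_j\|_2<\delta/2$. Let $h_j'$ be the same polynomial in
$g_{k+1},\dots,g_{2k}$. It has the same uniform $2$-norm.

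By Lemma \ref{lem:shear} there is an automorphism $\beta_1$ fixing
$g_1,\dots,g_k$, with $\phi\beta_1(g_{k+l})$ so close to $\phi(g_l)$ for
$l\leq k$ that $\|\phi\beta_1(h_j')-y_j\|_2<\delta$. Let $\beta_2$ send $g_j$ to
$g_je^{ih_j'}$ for $j\leq N$, and fix the other generators. This is an
automorphism, because the $h_j'$ do not involve $g_1,\dots,g_N$. Since
$\beta_1\beta_2(g_j)=g_je^{i\beta_1(h_j')}$, the automorphism $\beta_1\beta_2$
satisfies both estimates for $j\leq N$.

Finally, apply Lemma \ref{lem:shear} to $\phi\beta_1\beta_2$. It gives $\beta_3$
fixing $g_1,\dots,g_N$ such that $\gamma=\beta_1\beta_2\beta_3$ also satisfies
the second estimate for $N<j\leq N'$.
\end{proof}

\begin{thm}\label{thm:Keller}
There is a $\|\cdot\|_{2,u}$-isometric automorphism $\alpha$ of $\overline{\C}$
such that $\overline{\phi}\circ\alpha=\overline{\psi}$.
\end{thm}

\begin{proof}
Put $\phi_n=\phi$ for even $n$ and $\phi_n=\psi$ for odd $n$. We construct
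$\alpha_n\in\Aut(\C)$, increasing integers $N_n\geq n$ and numbers
$0<\epsilon_n\leq2^{-n}$ such that:
\begin{enumerate}
\item[i.] any automorphism of $\C$ which moves $g_1,\dots,g_{N_n}$ by less than
$2\epsilon_n$ in $\|\cdot\|_{2,u}$ moves $g_j$ and $\alpha_n^{-1}(g_j)$ by less
than $2^{-n}$, for $j\leq n$;
\item[ii.] $\|\phi_n\alpha_n(g_j)-\phi_{n+1}\alpha_{n+1}(g_j)\|_2<\epsilon_n$
for $j\leq N_n$.
\end{enumerate}
Start with $\alpha_0=\alpha_1=\mathrm{id}$, $N_0=0$ and $\epsilon_0=1$. Given
$\alpha_{n+1}$, approximation by *-polynomials yields $N_{n+1}$ and
$\epsilon_{n+1}$ satisfying (i). Apply Lemma \ref{lem:correct} to the two maps in
(ii), with $N'=N_{n+1}$ and $\delta=\epsilon_{n+1}$, to obtain $\gamma_n$. Then
$\alpha_{n+2}=\alpha_n\gamma_n$ satisfies (ii) for $n+1$.

Since automorphisms are isometric, (i) gives
$$\|\alpha_{n+2}^{\pm1}(g_j)-\alpha_n^{\pm1}(g_j)\|_{2,u}<2^{-n}\qquad(j\leq n).$$
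The *-polynomials are $\|\cdot\|_{2,u}$-dense in $\overline{\C}$, and norm closed
balls are complete. Hence $\alpha_{2n}$ and $\alpha_{2n}^{-1}$ converge pointwise
on $\overline{\C}$ to mutually inverse isometric automorphisms
$(\alpha')^{\pm1}$. Likewise $\alpha_{2n+1}$ converges to an isometric
automorphism $\alpha''$. By (ii), the maps $\overline{\phi}\circ\alpha'$ and
$\overline{\psi}\circ\alpha''$ agree on the generators, and so everywhere. Take
$\alpha=\alpha'(\alpha'')^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The first assertion holds because every $II_1$ factor is generated by a sequence
of unitaries. If two tracial states generate isomorphic $II_1$ factors, identify
these factors and apply Theorem \ref{thm:Keller}. Conversely, a tracial state of
$\C$ and its extension to $\overline{\C}$ generate the same von Neumann algebra,
so conjugate extensions give isomorphic factors.
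\end{proof}

\end{document}
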